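\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Breakdown of axi-symmetric membranes]{An elementary proof of
the breakdown of axially symmetric membranes in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wong's theorem that a spatially compact,
axially symmetric, time-like minimal submanifold of Minkowski space
cannot exist for all time, together with his description of the ends
of its evolution. The equations of motion are written as the transport
of two unit vectors by rotations. No result from the theory of partial
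differential equations is assumed.
\end{abstract}

\maketitle

\section{Introduction}

A time-like minimal submanifold of Minkowski space describes the free
motion of a relativistic string or membrane. When its spatial sections
are compact, one asks whether the motion can stay regular forever. For
closed strings this is impossible in $\R^{1,2}$, as shown by Nguyen
and Tian \cite{NT}, and possible in higher codimension, as shown by
Jerrard, Novaga, and Orlandi \cite{JNO}. Both works start from a gauge
in which the equations become linear. The solution then exists
globally as a smooth map, and the question is only whether it remains
an immersion.

For membranes the equations stay quasilinear even in axial symmetry.
Wong \cite{Wong} nevertheless proved the following; the precise
version is Theorem~\ref{thm:main}.

\begin{thm}[Rough Statement]
In any codimension, a spatially compact, axially symmetric, time-like
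minimal submanifold of Minkowski space ceases to be immersed after a
finite time, toward the future or toward the past.
\end{thm}

That the evolution must stop follows from a brief concavity argument.
The analytic work lies in showing that nothing but a loss of
immersivity can stop it. For this, \cite{Wong} invokes the existence
theory and breakdown criterion for quasilinear wave equations, which
rest on energy estimates and Sobolev interpolation
\cite[Chapter 6]{Hor}. It then proves that the continued solution
still obeys the gauge conditions, by deriving an auxiliary hyperbolic
system and making a further energy estimate.

We replace all of this by a single Picard iteration. The gauge
conditions say that two vectors $\ell^+$ and $\ell^-$ have length one,
and we observe that the equations of motion merely \emph{rotate} these
vectors along the characteristics. Every iterate therefore has unit
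vectors $\ell^\pm$, every estimate is linear, and the iteration
converges on a time interval of any length. So, away from the axis,
membranes behave like the strings above: the solution persists as a
smooth map whether or not it stays immersed. No local existence
theorem, breakdown criterion, or energy estimate is needed. We use
only ordinary differential equations, Gronwall's lemma, and the
Arzel\`a--Ascoli theorem. As a by-product, the lower limit obtained in
\cite{Wong} at a finite endpoint becomes a true limit along one
co-moving line.

Several ingredients are borrowed. The gauge and the concavity argument
are taken from \cite{Wong}; for surfaces the gauge appears earlier in
Hoppe's work, e.g.\ \cite{Hop}. The variables $\ell^\pm$ are the usual
ones for variational wave equations \cite{GHZ}, and iteration along
characteristics is classical \cite{CL}. Transporting the null
derivatives is the idea behind Gu's theorem on wave maps in $1+1$
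dimensions \cite{Gu}. The closest relative of
Proposition~\ref{prop:global} is M\"uller's global existence theorem
for closed strings in globally hyperbolic spacetimes \cite{Mul}, since
our system describes a string in a conformally flat metric. His proof
also iterates transport equations, but it works locally in conformal
coordinates and needs separate uniqueness and continuation arguments.
Keeping the physical time as a coordinate, and normalizing the null
vectors by it, is what lets us do everything in one step. None of
these results is used below.

Section~\ref{s:axial} fixes the setting, and section~\ref{s:transport}
puts the equations in transport form. The iteration is carried out in
section~\ref{s:global}, and the main theorem is stated and proved in
section~\ref{s:main}.

\section{Axial symmetry}
\label{s:axial}

Fix integers $n\geq k\geq 1$ and $d_1,\dots,d_k\geq 1$, and a constant
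$C>0$. Write points of $\R^n$ as $u=(z,r_1,\dots,r_k)$ with
$z\in\R^{n-k}$. On the region where all $r_j>0$, put
\begin{equation}\label{eq:c}
 c=C\,r_1^{d_1}\cdots r_k^{d_k},\qquad
 W=\nabla\log c=\Big(0,\frac{d_1}{r_1},\dots,\frac{d_k}{r_k}\Big).
\end{equation}
A generatrix $u(t,y)$, $y\in\Sph^1$, with values in this region sweeps
out the points $(t,z,r_1\theta_1,\dots,r_k\theta_k)$,
$\theta_j\in\Sph^{d_j}$, of Minkowski space. The induced metric has
\[
 g_{tt}=-1+|\partial_tu|^2,\qquad
 g_{ty}=\partial_tu\cdot\partial_yu,\qquad
 g_{yy}=|\partial_yu|^2 .
\]
The gauge conditions of \cite{Wong} are $g_{ty}=0$ and
$|g_{tt}|=C\sqrt{|\det g|}$, where
$|\det g|=|g_{tt}|\,g_{yy}\prod r_j^{2d_j}$. When $g_{tt}<0$ they read
\[
 \partial_tu\cdot\partial_yu=0,\qquad
 |g_{tt}|=1-|\partial_tu|^2=c^2|\partial_yu|^2,
\]
or equivalently $|\partial_tu\pm c\,\partial_yu|=1$ for both signs.
The equations of motion, together with the gauge conditions, are then
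\begin{equation}\label{eq:sys}
 \partial_t^2u=\partial_y(c^2\partial_yu)-c^2|\partial_yu|^2\,W,
 \qquad |\partial_tu\pm c\,\partial_yu|=1 ,
\end{equation}
with $c$ and $W$ evaluated at $u$. The following is thus the
definition of \cite{Wong} in vector notation.

\begin{defn}
An \emph{axi-symmetric smooth membrane} is a smooth solution of
\eqref{eq:sys} on some $(t_1,t_2)\times\Sph^1$, with $c$ as in
\eqref{eq:c}, all $r_j>0$, and $g_{tt}<0$. An \emph{extension} is a
membrane on a time interval containing $(t_1,t_2)$ that restricts to
the given one. A membrane is \emph{maximal} if it has no extension to
a strictly larger interval.
\end{defn}

\begin{rmk}
For orientation we recall why this describes minimal submanifolds.
Minimality means that $\Box_g$ annihilates the ambient coordinates.
Take $y$ constant along the normals to the time slices, so that
$g_{ty}=0$. Then $\Box_gt=0$ says that $\sqrt{|\det g|}/|g_{tt}|$ is
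independent of $t$, and reparametrizing $y$ makes it a constant $1/C$.
In these coordinates
$|g_{tt}|\Box_g=-\partial_t^2+\partial_yc^2\partial_y
+|g_{tt}|\sum r_j^{-2}\Delta_{\Sph^{d_j}}$.
Applying this operator to $z$ and $r_j\theta_j$ gives \eqref{eq:sys}.
\end{rmk}

\section{Connection to transport equations}
\label{s:transport}

In this section and the next, $c$ is an \emph{arbitrary} smooth
positive function on all of $\R^n$, and $W=\nabla\log c$. The system
\eqref{eq:sys} still makes sense, and we do not require $g_{tt}<0$.

Given a smooth map $U=(u,v,s):[0,T]\times\Sph^1\to\R^{3n}$, define a
\emph{skew-symmetric} matrix $\Omega$ and an operator $D$ by
\[
 \Omega\,\xi=(W\cdot\xi)\,s-(s\cdot\xi)\,W,\qquad
 D=c\,\partial_y+\Omega,
\]
where $c$ and $W$ are evaluated at $u$. Put $\ell^\pm=v\pm s$.

\begin{prop}\label{prop:form}
Suppose $v=\partial_tu$, $s=c\,\partial_yu$, and $|\ell^\pm|=1$. Then
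$u$ solves \eqref{eq:sys} if and only if
\begin{equation}\label{eq:transport}
 \partial_t\ell^\pm=\pm D\ell^\pm\quad\text{for both signs}.
\end{equation}
\end{prop}

\begin{proof}
The pair \eqref{eq:transport} is equivalent to $\partial_ts=Dv$ and
$\partial_tv=Ds$. We have $\partial_tc=c\,W\cdot v$,
$\partial_yc=W\cdot s$, and $4\,s\cdot v=|\ell^+|^2-|\ell^-|^2=0$.
Hence
\[
 Dv=c\,\partial_yv+(\partial_tc)\,\partial_yu=\partial_ts,\qquad
 Ds=\partial_y(cs)-|s|^2W .
\]
So the first equation holds automatically, and the second is the wave
equation in \eqref{eq:sys}.
\end{proof}

Now fix any smooth $U$ and consider the linear equation
$(\partial_t\mp D)f=h$. Along the integral curves of
$\partial_t\mp c\,\partial_y$, which foliate $[0,T]\times\Sph^1$, it is
the linear ordinary differential equation $\dot f=\pm\Omega f+h$. For
smooth $h$ and $f(0,\cdot)$ it therefore has a unique smooth solution.
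Since $\Omega$ is skew, $|f|$ is constant along these curves when
$h=0$, and in general
\begin{equation}\label{eq:est}
 \|f(t)\|\leq\|f(0)\|+\int_0^t\|h(t')\|\dd t',
\end{equation}
where $\|\cdot\|$ is the supremum over $\Sph^1$.

\section{Global solutions for a positive wave speed}
\label{s:global}

\begin{prop}\label{prop:global}
Let $c:\R^n\to(0,\infty)$ be smooth, and let $u_*,v_*:\Sph^1\to\R^n$
be smooth with $|v_*\pm c(u_*)\partial_yu_*|=1$. For every $T>0$, the
system \eqref{eq:sys} has exactly one smooth solution on
$[0,T]\times\Sph^1$ with $(u,\partial_tu)=(u_*,v_*)$ at $t=0$.
\end{prop}

\begin{proof}
Start from $U_0=(u_*+tv_*,\,v_*,\,c(u_*)\partial_yu_*)$. Given $U_i$,
write $c_i,W_i,\Omega_i,D_i,\ell_i^\pm$ for the associated objects,
and define $U_{i+1}=(u_{i+1},v_{i+1},s_{i+1})$ by the linear equations
\begin{equation}\label{eq:iter}
 \partial_t\ell^\pm_{i+1}=\pm D_i\ell^\pm_{i+1},\qquad
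 \partial_tu_{i+1}=v_{i+1},\qquad U_{i+1}|_{t=0}=U_0|_{t=0}.
\end{equation}
By skew-symmetry, $|\ell_i^\pm|=1$ for every $i$. Thus
$|v_i|,|s_i|\leq1$ and $|u_i-u_*|\leq T$, so all the iterates take
values in one compact set. From $\partial_ts_{i+1}=D_iv_{i+1}$ and
$\partial_tc_i=c_i\,W_i\cdot v_i$ we get
\begin{equation}\label{eq:gain}
 \partial_t\Big(\partial_yu_{i+1}-\frac{s_{i+1}}{c_i}\Big)
 =\frac{(W_i\cdot v_i)\,s_{i+1}-\Omega_iv_{i+1}}{c_i}.
\end{equation}
The bracket on the left vanishes at $t=0$, and the right side contains
no derivatives of the iterates. Below, bounds and constants $K$ are
uniform in $i$ and on $[0,T]\times\Sph^1$.

\emph{All derivatives of the iterates are bounded.} Let $m\geq1$, and
suppose $\partial_y^jU_i$ is bounded for $j<m$. Integrating
\eqref{eq:gain} in $t$ and applying $\partial_y^{m-1}$ shows that
$\partial_y^mu_i$ is bounded, and hence so is $\partial_y^mc_i$. Put
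$N_i(t)=\|\partial_y^m\ell_i^+(t)\|+\|\partial_y^m\ell_i^-(t)\|$.
By \eqref{eq:iter} and the Leibniz rule,
\[
 (\partial_t\mp D_i)\,\partial_y^m\ell^\pm_{i+1}
 =\pm\sum_{j=1}^m\binom mj
 \Big[(\partial_y^jc_i)\,\partial_y^{m-j+1}\ell^\pm_{i+1}
 +(\partial_y^j\Omega_i)\,\partial_y^{m-j}\ell^\pm_{i+1}\Big].
\]
The only factors on the right not yet known to be bounded are
$\partial_y^m\ell^\pm_{i+1}$ and $\partial_y^m\Omega_i=O(1+N_i)$, and
they occur in different terms. So \eqref{eq:est} gives
\[
 N_{i+1}(t)\leq K+K\int_0^t(N_i+N_{i+1})\dd t',\qquad N_0\leq K .
\]
Gronwall's lemma, applied to $\max_{i\leq I}N_i$ for each $I$, yields
$N_i\leq Ke^{2KT}$. This closes the induction on $m$. Derivatives
involving $t$ are then bounded by differentiating \eqref{eq:iter}.

\emph{The iterates converge to a solution.} As $\partial_y\ell_i^\pm$
is bounded,
\begin{equation}\label{eq:diff}
 (\partial_t\mp D_i)(\ell^\pm_{i+1}-\ell^\pm_i)
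 =\pm(D_i-D_{i-1})\,\ell^\pm_i=O(|U_i-U_{i-1}|).
\end{equation}
Let $E_i(t)=\sup_{[0,t]\times\Sph^1}|U_{i+1}-U_i|$. By \eqref{eq:est}
and $\partial_tu_i=v_i$ we have $E_i(t)\leq K\int_0^tE_{i-1}\dd t'$,
so that $E_i(T)\leq E_0(T)(KT)^i/i!$. Hence $U_i$ converges uniformly
to some $U=(u,v,s)$, and by Arzel\`a--Ascoli it does so with all
derivatives. The limit satisfies \eqref{eq:transport},
$v=\partial_tu$, and $|\ell^\pm|=1$. The right side of \eqref{eq:gain}
tends to $c^{-1}(s\cdot v)W=0$, so also $s=c\,\partial_yu$. By
Proposition~\ref{prop:form}, $u$ solves \eqref{eq:sys}.

Finally, two smooth solutions with the same data give two solutions
$U,U'$ of \eqref{eq:transport}. The computation \eqref{eq:diff} shows
that $E(t)=\sup_{[0,t]\times\Sph^1}|U-U'|$ obeys
$E(t)\leq K\int_0^tE\dd t'$. Thus $U=U'$.
\end{proof}

\section{The Main Theorem}
\label{s:main}

We return to the function $c$ of \eqref{eq:c}. For $\delta>0$ choose a
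smooth $\chi:\R\to(0,\infty)$ with $\chi(r)=r$ for $r\geq\delta$, and
set $c_\delta=C\prod\chi(r_j)^{d_j}$. Proposition~\ref{prop:global}
applies to $c_\delta$, and the systems \eqref{eq:sys} for $c$ and for
$c_\delta$ coincide wherever all $r_j>\delta$. Both are invariant
under translation and reversal of time.

On a compact time interval, the radii of a membrane exceed some
$\delta>0$. By uniqueness, any two extensions of a membrane therefore
agree where both are defined. The union of all extensions is the
unique \emph{maximal extension}.

\begin{thm}[Main Theorem]\label{thm:main}
Let $(T_1,T_2)$ be the time interval of the maximal extension of an
axi-symmetric smooth membrane. Then $T_1$ and $T_2$ are not both
infinite. Moreover, let $T$ be either endpoint, and let $t\to T$
within $(T_1,T_2)$.
\begin{enumerate}[(i)]
\item If $T$ is finite, then $(|g_{tt}|\,r_1\cdots r_k)(t,y_0)\to0$
for some $y_0\in\Sph^1$. In particular
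\[
 \lim_{t\to T}\ \inf_y\ (|g_{tt}|\,r_1\cdots r_k)(t,y)=0 .
\]
\item If $T$ is infinite, then
\[
 \liminf_{t\to T}\int_{\Sph^1}|g_{tt}|(t,y)\dd y=0 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $T=T_2$ and $T_1<0<T_2$. Recall that
$|\partial_tu|\leq1$ and $|g_{tt}|\leq1$.

Suppose $T$ is finite. Then $u$ extends continuously to
$[0,T]\times\Sph^1$, and in particular the radii are bounded there. If
some $r_j(T,y_0)=0$, then (i) holds. Otherwise all radii exceed some
$\delta>0$ on $[0,T]\times\Sph^1$. Proposition~\ref{prop:global},
applied to $c_\delta$ and the data of $u$ at $t=0$, gives a smooth
solution on $[0,T+1]\times\Sph^1$, which by uniqueness continues $u$.
If $g_{tt}$ were negative on the whole circle $\{t=T\}$, then the
inequalities $g_{tt}<0$ and $r_j>\delta$ would persist slightly beyond
$T$, contrary to maximality. So $g_{tt}(T,y_0)=0$ for some $y_0$, and
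again (i) holds.

For the rest we follow Wong's concavity argument. Let
$\rho(t)=\int_{\Sph^1}r_1\dd y$. Integrating the $r_1$ component of
\eqref{eq:sys} over the circle gives
\[
 \rho''=-d_1\int_{\Sph^1}\frac{|g_{tt}|}{r_1}\dd y<0 .
\]
No positive function is strictly concave on all of $\R$, so one
endpoint is finite. If $T=\infty$, then positivity and concavity force
$\rho'\geq0$. Since $r_1\leq A+t$ for $t\geq0$, with
$A=\max_yr_1(0,y)$, it follows that
\[
 \int_0^\infty\frac{d_1}{A+t}
 \Big(\int_{\Sph^1}|g_{tt}|\dd y\Big)\dd t
 \leq-\int_0^\infty\rho''\dd t\leq\rho'(0).
\]
As $(A+t)^{-1}$ is not integrable on $[0,\infty)$, this proves (ii).
\end{proof}

\begin{rmk}
The two cases in the proof of (i) are the two ways in which
immersivity is lost. In the first, an orbit sphere $\Sph^{d_j}$
shrinks to a point. In the second, the generatrix stays smooth across
$t=T$, but $c^2|\partial_yu|^2=|g_{tt}|$ shows that
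$\partial_yu(T,y_0)=0$.
\end{rmk}

\end{document}
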